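# The Open String Ground State of $\mathcal N=4$ SYM at All Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the planar ground state energy of an open string between two giant gravitons in $\mathcal N=4$ SYM to all orders in the 't Hooft coupling. It obeys the relativistic dispersion relation previously checked through three loops. The c-number boundary conditions and the central charge, which earlier work assumed at higher loops, are derived from standard properties of the gauge theory at finite $N$. We also determine the wave function to all orders at large occupation numbers, where it is a squeezed Cuntz coherent state. This state lifts to an exact eigenstate of an open Hubbard chain at any coupling.

## 1 Introduction

Gauge/gravity duality [1] turns the energies of strings in $AdS_5\times S^5$ into scaling dimensions in $\mathcal N=4$ SYM. For closed strings in the planar limit, integrability computes them at any coupling [2]. Open strings are harder. The most accessible D-branes are giant gravitons [3], which are dual to determinants [4], and a string attached to them is a chain of Cuntz oscillators [5]. For non-maximal giants the boundary Yang–Baxter equation fails [6], so the closed string methods are unavailable.

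One energy is nevertheless believed to be simple. A giant can be localized at a point of the unit disk [7]. Berenstein and Dzienkowski [8] conjectured that the lowest string with angular momentum $J$ between giants at $\xi_1$ and $\xi_2$ has energy

$$E=\sqrt{J^2+\frac{\lambda}{4\pi^2}|\xi_2-\xi_1|^2}.\tag{1.1}$$

They checked this through two loops. They also showed that it follows if the giants are assumed to source the central extension of $\mathfrak{su}(2|2)$ [9]. A classical string with this energy was found in [10], and the central charge was related to that of the Coulomb branch in [11]. The same symmetry has been applied to well separated magnons [6], to Gauss graph operators [12], and to dual giants and LLM backgrounds [13].

To our knowledge, the highest order reached in the gauge theory is the three-loop calculation of Dzienkowski [14]. It assumes that the giants still enter the Hamiltonian as c-numbers. That assumption, the four-loop energy and the cancellation of transcendental terms were left open.

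The symmetry argument does not settle these questions. The algebra would allow $\xi$ in (1.1) to be replaced by $\xi f(|\xi|^2,\lambda)$. One must also show that it acts on each string separately, even when the interactions are longer than the string, and that a short state exists at every order.

In this note we supply these steps and obtain (1.1) to all orders in $\lambda$, for every $J\ge1$. The derivation uses three standard properties of the gauge theory, listed in Section 3. None of them refers to giants, large $N$ or integrability. The idea that the state is short comes from [8], and the origin of the central charge in gauge transformations from [9].

Section 2 sets up the states. Section 3 derives the boundary rule and the algebra of a single string. Sections 4 and 5 give the energy and the wave function. Section 6 solves a model at finite coupling, and we conclude in Section 7. The large $N$ estimates are in the appendices.

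## 2 Open Strings on Determinants

The gauge group is $U(N)$ and $g=\sqrt\lambda/4\pi$. We enlarge the $\mathfrak{su}(2)$ sector of the scalars $Z,Y$ by one fermion component $\psi$. This gives the $\mathfrak{su}(1|2)$ sector, which is closed to all orders [15]. We call $Y$ and $\psi$ impurities. Fields are normalized so that the free adjoint of $Z$ is $\check Z^i{}_j=N^{-1}\partial/\partial Z^j{}_i$, and likewise for $Y$ and $\psi$.

Take two distinct points $\xi_1,\xi_2$ in the open unit disk and put $\delta=\xi_2-\xi_1$. As in [16], we write the determinants $\det(Z-\bar\xi_b)$ as integrals over fundamental fermions:

$$[F]=\int d\bar\chi\,d\chi\;e^{N\sum_b\bar\chi_b(Z-\bar\xi_b)\chi_b}\,F,\qquad \mathcal O(W,W')=\big[(\bar\chi_1W\chi_2)(\bar\chi_2W'\chi_1)\big].\tag{2.1}$$

The return string $W'$ is required by Gauss' law. Each string is a word

$$W=X_0Z^{n_1}X_1\cdots Z^{n_k}X_k,\qquad X_j\in\{Y,\psi\},\qquad J=k+1 .$$

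After a common rescaling, the operators (2.1) are orthonormal at large $N$ (Appendix B).

Let $c_j^\dagger$ be the fermionic operator that turns $X_j=Y$ into $\psi$. Let $a_i$ be the Cuntz oscillator that lowers $n_i$, so that $a_ia_i^\dagger=1$. We set

$$a_0=\xi_1,\qquad a_{k+1}=\xi_2,\qquad \nabla_j=a_{j+1}-a_j .$$

The energy of a string is $J+\gamma$, where $\gamma$ is the anomalous dimension. On words without fermions [8],

$$\gamma=4g^2H_0+O(g^4),\qquad H_0=\frac12\sum_{j=0}^k\nabla_j^\dagger\nabla_j .$$

Define $z_i=\xi_1+i\delta/J$ and the shifted oscillators $A_i=a_i-z_i$ of [14], with $A_0=A_{k+1}=0$. For $1\le i\le k$, the kernel of $A_i$ at site $i$ is spanned by the coherent state $\sum_nz_i^n|n\rangle$. Since $|z_i|<1$, there is a bounded right inverse,

$$B_i=a_i^\dagger(1-z_ia_i^\dagger)^{-1},\qquad A_iB_i=1.\tag{2.2}$$

Thus $A_i^\dagger A_i$ has a gap. Substituting $\nabla_j=A_{j+1}-A_j+\delta/J$ gives

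$$H_0-\frac{|\delta|^2}{2J}=\frac12\sum_j(A_{j+1}-A_j)^\dagger(A_{j+1}-A_j)\ge\Big(1-\cos\frac\pi J\Big)\sum_{i=1}^kA_i^\dagger A_i .$$

The product $\Omega^{(0)}$ of these coherent states is therefore a simple, isolated ground state. Perturbation theory around it has a unique solution, up to normalization.

## 3 The Cuntz Hamiltonian at All Loops

We use the following properties of gauge invariant operators at finite $N$, order by order in $g$.

**(I) Superconformal symmetry [15].** The sector is preserved by two Poincaré supercharges $Q,T$ and by their adjoints $\bar Q,\bar T$ in radial quantization. With $J$ the number of impurities, the only nonzero anticommutators are

$$\{Q,\bar Q\}=J+\tfrac12\gamma,\qquad\{T,\bar T\}=\tfrac12\gamma.\tag{3.1}$$

**(II) Supersymmetric regularization.** There is a regulator that respects gauge invariance, Poincaré supersymmetry, charge conjugation and the closure of the sector. In practice it is dimensional reduction, as in the computation [17] of the three-loop dilatation generator. We assume that it exists at every order.

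**(III) Half-BPS non-renormalization [18].** Gauge invariant polynomials in $Z$ need no subtractions, and their two-point functions are those of the free theory.

We work in minimal subtraction. Bare operators obey the classical Ward identities by (II), and renormalized operators differ from them by a matrix of the form $1+\text{pure poles}$. In the renormalized basis a Poincaré supercharge is thus its classical matrix plus pure poles. It is finite, so the poles are absent and

$$Q=N\,\mathrm{Tr}(\psi\check Y),\qquad T=gN\,\mathrm{Tr}([Y,Z]\check\psi)\tag{3.2}$$

hold exactly. All loop corrections reside in the matrix $\mathcal G$ of two-point functions, taken at separation $1/\mu$ and relative to the free inner product. Writing $\dagger$ for the free adjoint,

$$\bar Q=\mathcal G^{-1}Q^\dagger\mathcal G,\qquad\bar T=\mathcal G^{-1}T^\dagger\mathcal G.\tag{3.3}$$

Call an operator *connected* if it conserves $J$ and, at each order in $g$, is a finite sum of terms

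$$N^{2-h-2p}:\!\mathrm{Tr}\,w_1\cdots\mathrm{Tr}\,w_h\!:\tag{3.4}$$

with $N$-independent coefficients. Here $p\ge0$ and the $w_l$ are words in fields and derivatives. This is the color structure of a connected Feynman diagram of genus $p$, and connected Wick contractions of such terms have the same form. The linked cluster theorem, applied to the diagrams and their counterterms, gives

$$\mathcal G=e^{\Theta},$$

where $\Theta=O(g^2)$ is a connected power series in $g^2$.

We may put $\Theta$ in a convenient form. By (III), every term can be taken to contain $\check Y$ or $\check\psi$, as shown in Appendix A. Moreover, $\mathcal G$ commutes with charge conjugation and conserves the number of each letter, so it commutes with the reversal of all traces. By averaging we make $\Theta$ manifestly invariant under this reversal. Nothing else about $\Theta$ will be needed.

**The boundary rule.** Let $V$ be connected, with an impurity derivative in every term. Appendix B shows that

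$$V\mathcal O(W,W')=\mathcal O(V_{12}W,W')\pm\mathcal O(W,V_{21}W')\tag{3.5}$$

up to a relative error $O(N^{-1/2})$ in norm, with the usual fermionic sign. Products of such operators go over to products of their limits. Only terms with $h=1$ and $p=0$ contribute, and they act as follows.

1. Write the term, in all possible ways, as $N:\!\mathrm{Tr}(v\check w)\!:$, where $\check w$ is the reversed word of derivatives of a block $w$ in $W=W_LwW_R$, and $v$ has no impurity derivative. Replace $W$ by $W_LvW_R$.
2. Discard the result if some $\check Z$ lies between two impurities.
3. At the end attached to giant $b$, read the letters beyond the outermost impurity, going outward, and replace them by a number:

$$Z^{r_0}\check ZZ^{r_1}\cdots\check ZZ^{r_q}\;\to\;\bar\xi_b^{\,r_0}\prod_{l=1}^q\beta_{r_l},\qquad\beta_0=\xi_b,\quad\beta_{r}=-\bar\xi_b^{\,r-1}(1-|\xi_b|^2)\ \ (r\ge1).\tag{3.6}$$

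The giants therefore enter as c-numbers at every order. At each order $V_{12}$ is a bounded operator, polynomial in the oscillators and in $\xi_b,\bar\xi_b$. The block $w$ may be the whole word, so short strings need no further wrapping correction.

As a check, take $W=Y$. The part of the two-loop generator [19] that is linear in $\check Y$ is

$$-\tfrac N8:\!\mathrm{Tr}\big(\check Y(\mathrm{ad}_{\check Z}\,\mathrm{ad}_Z)^2Y\big)\!:-\tfrac N4:\!\mathrm{Tr}\big(\check Y\,\mathrm{ad}_{\check Z}\,\mathrm{ad}_ZY\big)\!:,$$

in units of $(4g^2)^2$. Rule (3.6) gives $-\frac18(|\delta|^4-2|\delta|^2)-\frac14|\delta|^2=-\frac18|\delta|^4$, in agreement with [8]. The term $-2|\delta|^2$ comes from the difference between $\beta_1$ and the naive value $|\xi_b|^2$.

**The algebra of one string.** We now drop the label $12$. Applying the rule to (3.2) and to the free adjoints gives

$$Q=\sum_jc_j^\dagger,\qquad Q^\dagger=\sum_jc_j,\qquad T=g\sum_j\nabla_j^\dagger c_j,\qquad T^\dagger=g\sum_j\nabla_jc_j^\dagger .$$

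By (3.5), the limit of $\mathcal G$ is a tensor product over the two strings, so (3.3) holds on each string. We define $\gamma=2\{T,\bar T\}$ on each string. The anomalous dimension of the full operator is the sum of the two.

The sum $\sum_j\nabla_j$ telescopes to $\delta$. Hence $\{Q,T\}=g\bar\delta$ and $\{Q^\dagger,T^\dagger\}=g\delta$. The second relation is unchanged by conjugation with $\mathcal G$, because its right side is a number. This is why the central charge receives no corrections.

Two more relations are needed. Let $X$ be either $\{Q,\bar T\}$ or $\{Q,\bar Q\}-\{T,\bar T\}-J$. By (I),

$$X_{12}\otimes1+1\otimes X_{21}=0,$$

so $X_{12}=c$ and $X_{21}=-c$ for some number $c$. In the first case $X$ raises the fermion number by two, so $c=0$. In the second case give both strings the same $J$. Reversal of words exchanges the strings, preserves $\Theta$ and $Q$, and changes the sign of $T$. It therefore maps $X_{12}$ to $X_{21}$, and again $c=0$. On a single string we have found

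$$\begin{gathered}Q^2=\bar T^2=\{Q,\bar T\}=0,\qquad\{Q,T\}=g\bar\delta,\qquad\{\bar Q,\bar T\}=g\delta,\\ \{Q,\bar Q\}=J+\tfrac12\gamma,\qquad\{T,\bar T\}=\tfrac12\gamma .\end{gathered}\tag{3.7}$$

At each order these are polynomial identities, so they hold with $\xi_b$ and $\bar\xi_b$ treated as independent variables.

## 4 Energy of the Ground State

For a number $t$ define

$$\mathcal D=\bar T-tQ,\qquad\mathcal E=\bar Q+tT .$$

These raise and lower the fermion number, respectively. From (3.7),

$$\mathcal D^2=0,\qquad\{\mathcal D,\mathcal E\}=g\delta-tJ-t^2g\bar\delta,\qquad\{\mathcal D,T\}=\tfrac12\gamma-tg\bar\delta.\tag{4.1}$$

Let $E$ denote the right side of (1.1), and choose

$$t=\frac{2g\delta}{J+E}.\qquad\text{Then}\qquad tg\bar\delta=\frac{E-J}2,\qquad g\delta-t^2g\bar\delta=tJ.\tag{4.2}$$

With this choice $\mathcal D$ and $\mathcal E$ anticommute. Their leading terms are

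$$\mathcal E=Q^\dagger+O(g^2),\qquad\mathcal D=g\mathcal D_0+O(g^3),\qquad\mathcal D_0=\sum_{i=1}^k\theta_iA_i,\quad\theta_i=c_{i-1}^\dagger-c_i^\dagger .$$

We construct a state $\Omega=\Omega^{(0)}+O(g^2)$, without fermions, such that $\mathcal D\Omega=0$. The induction starts because $\mathcal D_0\Omega^{(0)}=0$. Suppose a partial sum $\Omega'$ satisfies

$$\mathcal D\Omega'=g^{2m+1}R+O(g^{2m+3}).$$

Since $\mathcal D^2=0$, we have $\mathcal D_0R=0$. Since $\mathcal E\Omega'=0$, we have $\mathcal E\mathcal D\Omega'=0$, and so $Q^\dagger R=0$.

The second condition says that $R=\sum_i\theta_iR_i$ for some states $R_i$ without fermions. The $\theta_i$ are linearly independent, so the first condition becomes

$$A_iR_l=A_lR_i.\tag{4.3}$$

We solve these equations by the usual contraction of a Koszul complex. Put $\pi_i=1-B_iA_i$, which satisfies $A_i\pi_i=0$ by (2.2), and define

$$\phi=\sum_{i=1}^k\pi_1\cdots\pi_{i-1}B_iR_i .$$

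Operators at different sites commute, so $A_l$ kills the terms with $i>l$. Using (4.3) in the others,

$$A_l\phi=\sum_{i<l}\pi_1\cdots\pi_{i-1}(1-\pi_i)R_l+\pi_1\cdots\pi_{l-1}R_l=R_l .$$

Thus $\mathcal D_0\phi=R$, and $\Omega'-g^{2m}\phi$ solves the equation to one more order. All operators used are bounded, so every correction is normalizable. This completes the induction.

Now $T\Omega=0$, because $\Omega$ has no fermions. The last relation of (4.1) gives $\gamma\Omega=2tg\bar\delta\,\Omega$, that is,

$$\boxed{(J+\gamma)\,\Omega=\sqrt{J^2+\frac\lambda{4\pi^2}|\xi_2-\xi_1|^2}\;\,\Omega}\tag{4.4}$$

to all orders. By the uniqueness noted in Section 2, $\Omega$ is the perturbative ground state.

Equation (4.4) reproduces the three-loop energy of [14]. The four-loop term is

$$-\frac5{128}\Big(\frac\lambda{4\pi^2}\Big)^4\frac{|\xi_2-\xi_1|^8}{(k+1)^7},$$

and all zeta values in the Hamiltonian cancel, at this order and at every higher one. When the giants approach the edge of the disk, (4.4) becomes the dispersion relation of magnon bound states [20], with no undetermined function of the coupling.

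## 5 Wave Function of the Ground State

The components of $\Omega$ at small occupation numbers depend on the choice of basis. We now find its behavior at large occupation number. Define

$$u_i=z_i-t^2\bar z_i,\qquad\text{so that}\qquad u_{i+1}-u_i=t/g\tag{5.1}$$

by (4.2). We will show that, to any fixed order in $g$ and for all sufficiently large $n_i$,

$$\Omega(n_i+1)-t^2\,\Omega(n_i-1)=u_i\,\Omega(n_i).\tag{5.2}$$

The other occupation numbers are arbitrary and held fixed.

At a fixed order, the blocks $w$ in the boundary rule have bounded length. If $n_i$ is large, no block contains impurities from both sides of site $i$. Also $a_i$ acts there as an invertible shift $s$, with $a_i^\dagger=s^{-1}$. Hence $\Theta=\Theta_L+\Theta_R$ with commuting parts, and each supercharge splits into a left and a right part.

The long run of $Z$'s acts on the left part as a giant at the edge of the disk. A term that removes $q$ letters from the run and puts back $r_0$ contributes $s^{q-r_0}$. Setting $(\xi_2,\bar\xi_2)=(s,s^{-1})$ in (3.6) gives $\beta_0=s$ and $\beta_r=0$ for $r\ge1$. The same terms then survive, with the same factors.

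The left part is therefore a string of $i$ impurities with this boundary, and it obeys (3.7). Keeping the value (4.2) of $t$, we obtain

$$\{\mathcal D_L,\mathcal E_L\}=g(s-\xi_1)-t\,i-t^2g(s^{-1}-\bar\xi_1)=g\,(s-t^2s^{-1}-u_i).$$

The states $\mathcal D_L\Omega$ and $\mathcal D_R\Omega$ have their fermion on opposite sides of the run, so they vanish separately. Since $\mathcal E_L\Omega=0$ as well, (5.2) follows.

For $z_i\ne0$, let $x_i=z_i+O(g^2)$ be the solution of

$$x_i-\frac{t^2}{x_i}=u_i.\tag{5.3}$$

By (5.2), the difference $\Omega(n_i+1)-x_i\Omega(n_i)$ is multiplied by $-t^2/x_i=O(g^2)$ each time $n_i$ increases. To any fixed order it eventually vanishes, so

$$\Omega\propto x_i^{\,n_i}\quad\text{at large }n_i,\qquad x_i=z_i+\frac{1-|z_i|^2}{z_i}\Big(t^2-\frac{t^4}{z_i^2}+\dots\Big).$$

Equations (5.1) and (5.3) describe a Bethe string in Zhukovsky variables. That structure was found at one loop in [10] and was expected there to persist. Here it is derived to all orders, with its position fixed by the giants.

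The state that obeys (5.2) for all $n_i\ge0$, with $\Omega(-1)=0$, is a squeezed Cuntz coherent state:

$$\Omega_\star=\prod_{i=1}^k\frac1{1-u_ia_i^\dagger-t^2(a_i^\dagger)^2}\,|0\rangle,\qquad(a_i-t^2a_i^\dagger)\,\Omega_\star=u_i\,\Omega_\star.\tag{5.4}$$

Its first correction is

$$\Omega_\star-\Omega^{(0)}=\frac{\lambda}{4\pi^2}\,\frac{\delta^2}{4J^2}\sum_{i=1}^k\sum_{n\ge2}z_i^{n-2}(a_i^\dagger)^{n-1}(a_i^\dagger-\bar z_i)\,\Omega^{(0)}+O(\lambda^2).$$

This is exactly the correction obtained in [14] from the two-loop Hamiltonian, which is an independent check of (5.2).

The state (5.4) is normalizable at every real coupling. First, $|t|^2=(E-J)/(E+J)<1$, so the map $z\mapsto z-t^2\bar z$ is injective. A root of $x^2-u_ix-t^2$ on the unit circle would give $u_i=x-t^2\bar x$, and hence $|z_i|=1$. At $z_i=0$ the roots are $\pm t$. By continuity, both roots lie inside the circle whenever $|z_i|<1$. One root reaches the circle precisely at $|z_i|=1$, which is the wall of stability found at one loop in [11].

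## 6 The Ground State at Finite Coupling

The state (5.4) is exact in a model that can be defined without perturbation theory. This section does not use (I)–(III).

Rej, Serban and Staudacher [21] showed that the Hubbard model reproduces the closed $\mathfrak{su}(2)$ chain through three loops. After a particle–hole transformation, $Z$ is an empty site and $Y$ is a doubly occupied one. We give this model c-number ends.

Place $J$ fermions of each spin on $\mathbb Z$, identify configurations related by translation, and take

$$H=\sum_xn_{x\uparrow}n_{x\downarrow}+\mathrm ig\sum_{x,\sigma}\big(f^\dagger_{x+1,\sigma}f_{x\sigma}-f^\dagger_{x\sigma}f_{x+1,\sigma}\big).$$

A hop that moves the leftmost occupied site outward is weighted by $\xi_1$, and one that moves it inward by $\bar\xi_1$. The rightmost occupied site is treated in the same way with $\xi_2$. The resulting operator is bounded and Hermitian.

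Introduce singlet pairs

$$\eta(x,y)=f^\dagger_{x\uparrow}f^\dagger_{y\downarrow}+f^\dagger_{y\uparrow}f^\dagger_{x\downarrow}\quad(x<y),\qquad\eta(x,x)=f^\dagger_{x\uparrow}f^\dagger_{x\downarrow}.$$

Consider products of $J$ pairs on disjoint intervals, with sizes $m_j=y_j-x_j$ and with $n_i$ empty sites between neighbors. Let $b_j$ be the Cuntz oscillator for $m_j$, and let $\Pi_j$ project on $m_j=0$. On these states

$$H=\sum_{j=0}^k\Big[\Pi_j+\mathrm ig\,\nabla_jb_j^\dagger-\mathrm ig\,\nabla_j^\dagger(1+\Pi_j)b_j\Big]+(\text{hops that make two pairs overlap}).\tag{6.1}$$

The factor $1+\Pi_j$ arises because both terms of $\eta(x,x+1)$ collapse onto the same doubly occupied site. At second order in $g$, the states with all $m_j=0$ have effective Hamiltonian $J+4g^2H_0$, as required.

We claim that, for every real $g\neq0$,

$$\Psi(m,n)=(\mathrm it)^{m_0+\dots+m_k}\,\Omega_\star(n)\tag{6.2}$$

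is an eigenvector with eigenvalue (1.1). It is normalizable by Section 5. Its interior has the form of the $k$–$\Lambda$ strings of the Hubbard chain [22].

Consider first the overlapping terms, which contain $\eta(x,y)\eta(y,w)$. This product vanishes by the Pauli principle unless $x<y<w$. In that case it is reached from $\eta(x,y-1)\eta(y,w)$ with amplitude $\mathrm ig$, and from $\eta(x,y)\eta(y+1,w)$ with amplitude $-\mathrm ig$. Neither hop moves an end of the string, and the two sources have equal weight in (6.2). These terms therefore cancel.

On $\Psi$ we have $b_j=\mathrm it$ and $b_j^\dagger=(1-\Pi_j)/(\mathrm it)$. The rest of (6.1) becomes

$$H\Psi=g\Big(\frac\delta t+t\bar\delta\Big)\Psi+\sum_j\Pi_j\Big[1-\frac gt\big(\nabla_j-t^2\nabla_j^\dagger\big)\Big]\Psi .$$

Each square bracket annihilates $\Psi$, by (5.1) and (5.4). By (4.2), the first term is $\frac12(E+J)\Psi+\frac12(E-J)\Psi=E\Psi$. This proves the claim.

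## 7 Conclusions

We have derived the relativistic dispersion relation for open strings between giant gravitons at every order of planar perturbation theory, given (I)–(III). This also explains the cancellation observed in [14]. The loop corrections enter the supercharges only through the conjugation (3.3), which cannot change the central charge. The one-loop state cannot leave its short multiplet, because the equations (4.3) always have a solution.

The gauge theory results are statements about formal power series, with $N\to\infty$ taken at fixed $J$. The wave function is fixed in closed form only at large occupation numbers, since the remaining components depend on $\Theta$. The Hubbard chain lacks the four-loop dressing phase, and we have matched its boundary Hamiltonian to the gauge theory only at one loop. It realizes the same energy and exponents at finite coupling, but we do not identify it with $\mathcal N=4$ SYM.

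A natural next step is to combine the rule (3.6) with the algebra (3.7) to determine the boundary terms needed for excited states. It would also be interesting to extend Appendix B to dual giants.

## A Terms Without Impurities

Let $\Theta_Z$ be the part of $\Theta$ built from $Z$ and $\check Z$ alone, at a fixed order in $g$. By (III) it annihilates every invariant polynomial in $Z$. We show that on all invariant states it equals a connected operator with an impurity derivative in every term.

The Gauss generator is $G={:}[Z,\check Z]{:}+G_{\rm imp}$, where $G_{\rm imp}$ is bilinear in the impurities and their derivatives. Exchanging an adjacent $Z$ and $\check Z$ inside a term (3.4) changes it by a term of the form ${:}\mathrm{Tr}(U[Z,\check Z]){:}$, where $U$ includes the other traces.

The operator product $\mathrm{Tr}({:}U{:}\,G)$ vanishes on invariant states. Normal ordering it expresses the change as $-{:}\mathrm{Tr}(UG_{\rm imp}){:}$ plus single contractions. Each contraction has two fewer letters. It carries a factor $1/N$ and either splits or joins traces, so it is again of the form (3.4).

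By induction on the number of letters, $\Theta_Z$ equals terms of the desired kind plus a combination of sorted monomials ${:}\prod_l\mathrm{Tr}(Z^{r_l}\check Z^{s_l}){:}$. This combination still annihilates all invariant polynomials in $Z$.

Apply it to $e^{\sigma f}$, with $f$ an invariant polynomial, and take the highest power of $\sigma$. This evaluates its principal symbol at $(Z,\partial f)$. For diagonal $Z$ with distinct eigenvalues $y_i$, the gradient $\partial f$ can be any diagonal matrix, with entries $p_i$. The resulting functions $\prod_l\sum_iy_i^{r_l}p_i^{s_l}$ are linearly independent for large $N$. The sorted terms with the most derivatives therefore vanish, and hence all of them do.

## B Proof of the Boundary Rule

We consider operators $[F]$, where $F$ is a product of nonempty traces and open words $\bar\chi_bW\chi_c$. Norms are taken in the free theory, relative to that of $[1]$.

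**Overlaps.** We use the auxiliary matrix method of [16]. Contracting the exponentials of the bra and the ket gives a quartic fermion term, which is linearized by a complex $2\times2$ matrix $\rho$. Integrating out the fermions leaves the weight

$$e^{-N\,\mathrm{tr}\,\rho^\dagger\rho}(\det M)^N,\qquad M=\begin{pmatrix}\bar\Xi&\rho\\-\rho^\dagger&\Xi\end{pmatrix},\qquad\Xi=\mathrm{diag}(\xi_1,\xi_2).$$

We have $|\det M|\le\exp(\frac12\mathrm{tr}M^\dagger M-2)$, with equality only for unitary $M$. The modulus of the weight is thus largest exactly where $M$ is unitary. Since $\xi_1\ne\xi_2$, this means that $\rho$ is diagonal with $|\rho_{bb}|^2=1-|\xi_b|^2$. On this torus $\det M=1$, and the maximum is nondegenerate in the transverse directions.

Color singlet fermion bilinears are given by entries of $M^{-1}=M^\dagger$, with fluctuations $O(N^{-1/2})$. In particular,

$$\bar\chi_b\chi_c=-\xi_b\delta_{bc}+O(N^{-1/2}).\tag{B.1}$$

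A bilinear joining giant $b$ in the ket to giant $c$ in the bra has modulus $\delta_{bc}(1-|\xi_b|^2)^{1/2}$ at leading order.

The remaining contractions form ribbon graphs. A connected graph of genus $G$, with $m$ open words, $\tau$ traces and $\nu$ boundaries carrying fermions, is of order $N^{2-2G-\nu-m-\tau}$. If $m>0$ then $\nu\ge1$. An open word with impurities must be connected to another such word or to a trace, and a lone trace has $\nu\ge1$. It follows that

$$\|[F]\|=O(N^{-m/2})\quad\text{if $F$ has $m$ open words containing impurities.}\tag{B.2}$$

For the operators (2.1), the leading graphs are ladders that pair each word with its conjugate. Their Gram matrix is $N^{-2}(1-|\xi_1|^2)(1-|\xi_2|^2)$ times the identity at leading order, in agreement with [8].

**The ends.** Integration by parts in $\chi_b$ gives, inside $[\,\cdot\,]$,

$$\bar\chi_b(Z-\bar\xi_b)W\chi_c=\frac{\delta_{bc}}N\mathrm{Tr}\,W+\frac1N(\text{terms joining this word to another}).$$

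A similar identity holds at the right end. By (B.2), the right side is suppressed by at least $N^{-1/2}$, except for the term $N^{-1}\mathrm{Tr}\,1=1$. A $Z$ at the end of a word with impurities may therefore be replaced by $\bar\xi_b$. Together with (B.1), the identity also gives

$$-\bar\chi_bZ^r\chi_c=\delta_{bc}\,\beta_r+O(N^{-1/2}),\tag{B.3}$$

with $\beta_r$ as in (3.6).

**The action of $V$.** Let a term (3.4) act on $[F]$. A derivative that hits the exponential is replaced by $\check Z\to-\sum_b\chi_b\bar\chi_b$. Suppose the other $c$ derivatives hit $m$ open words with impurities, $q$ open words without, and $\tau$ traces. Suppose these are turned into $m'$ open words with impurities, $\tau'$ nonempty traces and $f$ empty index loops, together with open words without impurities.

Glue the vertex to one disk for each word or trace that it hits. If the resulting surface has genus $G$ and $\nu$ boundaries carrying fermions, Euler's formula reads

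$$(2-h-2p)+(m+q+\tau)-c+(f+\tau'+\nu)=2-2G .$$

The explicit power of $N$ is $2-h-2p-c+f$. The bound (B.2) is therefore multiplied by $N^\kappa$, where

$$\kappa=2-2G-\nu-q-\Big(\tau+\frac m2\Big)-\Big(\tau'+\frac{m'}2\Big).$$

The operator $V$ removes and creates at least one impurity, so each parenthesis is at least $\frac12$. If $m=m'=0$, each is at least $1$. Otherwise $\nu\ge1$. In all cases $\kappa\le0$.

On the operators (2.1) we have $q=\tau=0$. Then $\kappa\le-\frac12$ unless

$$G=\tau'=0,\qquad\nu=m=m'=1 .$$

In this case only one string is hit, the surface is planar, and all faces but one are empty loops. This forces $p=0$. It also forces $h=1$, since a second trace would add either a handle or a nonempty face. The contracted letters must be consecutive in both the word and the vertex, which is step 1 of the rule.

The remaining face reads $\bar\chi W_LvW_R\chi$, cut at every $\check Z$. The condition $m'=1$ is step 2. The pieces without impurities are evaluated by (B.3), which preserves the labels of the two ends and gives step 3.

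Finally, every discarded term is again of the form $[F]$. It either has a smaller bound (B.2) or contains a factor $\bar\chi_b\chi_c+\xi_b\delta_{bc}$, on which $V$ does not act. Since $\kappa\le0$ always, these terms remain $O(N^{-1/2})$ in relative norm when further operators are applied. This proves (3.5) and its extension to products.
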